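# Efficient Estimation of Multivariate Peer Effects under Nonsmooth Latent Homophily in Sparse Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We estimate multivariate peer effects from one network of $N$ individuals whose links and outcomes share latent traits. The confounding function need only be bounded and measurable, and no instruments are required. With expected degrees of order $d=o(N)$, our estimator is asymptotically normal at rate $\sqrt{N/d}$. For random dot product graphs this holds once $d$ exceeds a constant, which gives $\sqrt N$ inference at bounded degree. For logistic latent space models with an unknown analytic kernel, polylogarithmic degree suffices. The rate is optimal. When $d\to\infty$, the limiting variance equals the Gaussian efficiency bound of a model known to have no confounding. With several outcomes, this rate is attainable over the model if and only if linked individuals can have different expected degrees.

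## 1 Introduction

Connected individuals behave alike because they influence each other, and also because similar people connect. Separating these explanations is hard when the traits behind link formation are unobserved (Manski, 1993; Shalizi and Thomas, 2011). A common remedy is to estimate the traits from the network and control for them (Johnsson and Moon, 2021; McFowland and Shalizi, 2023). In a sparse network, however, each individual's traits are measured poorly.

Nath, Hong, Chang, Warren and Paul (2025), henceforth NHCWP, develop this remedy for multivariate outcomes. They combine the instruments of Bramoullé, Djebbari and Fortin (2009) with a sieve in estimated latent positions. Their Theorem 1 asserts $\sqrt N$ asymptotic normality when the degree $d$ satisfies $d\gg\log^4N$ in a random dot product graph (RDPG), or $d\gg\sqrt N$ in a latent space model (LSM). It assumes strong instruments and a sieve approximation error of $o(N^{-1/2})$.

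We first show that their instrument assumption cannot hold in the RDPG, or in the LSM without observed linking covariates. We then replace the theorem by a sharp one.

| | NHCWP, Theorem 1 | This paper |
|---|---|---|
| RDPG degree | $d\gg\log^4N$ | $d\ge d_0$, a constant |
| LSM degree | $d\gg\sqrt N$ | $d\ge(\log N)^{C_0}$, kernel unknown |
| Confounding | sieve error $o(N^{-1/2})$ | bounded and measurable |
| Instruments | assumed strong | none needed |
| Rate | $\sqrt N$, given strong instruments | $\sqrt{N/d}$, with a matching lower bound |

Several earlier results are close to ours. On exogenous networks, the rate $\sqrt{N/d}$ appears in Lee (2004). Hayes and Levin (2024) prove a lower bound of this order and rule out consistency when $d\asymp N$. Wang and Jadbabaie (2025) describe the related weakness of network instruments. Paul and Nath (2024) and Hayes and Levin (2026) adjust for latent positions that enter the outcome linearly. Li and Wager (2022) attain the rate $\sqrt{N/d}$ for spillovers of a randomized treatment on low-rank graphons by balancing estimated eigenvectors. We have neither linear confounding nor a randomized treatment, and our kernel may have infinite rank.

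Our estimator combines quadratic moments (Lee, 2007), recentering (Borusyak and Hull, 2023), and a truncated Nyström approximation (Halko, Martinsson and Tropp, 2011; Nakatsukasa and Park, 2023). The main new step is to show that a crude first stage lets this approximation remove the homophily bias at the scale needed for inference. The use of a coarse basis to resolve a polynomial space is in the spirit of Adcock and Hansen (2012). Li and Lunde (2026) use related mean-field and Efron–Stein arguments for sample means.

## 2 Methods

### 2.1 Multivariate peer effects with an endogenous network

We observe outcomes $Y\in\mathbb R^{N\times m}$, covariates $X\in\mathbb R^{N\times p}$ with $p\ge0$, and the adjacency matrix $A$ of a simple undirected graph with degrees $d_i$. Put $G_{ij}=A_{ij}/\max(d_i,1)$. The model is
$$Y=GYD+XB_1+GXB_2+E.\tag{1}$$
The target is the matrix of endogenous and contextual peer effects, $\theta=(D^\top,B_2^\top)^\top$. With $S=[Y,X]$ and $F=XB_1+E$, the model reads $Y=GS\theta+F$. A subscript $i$ denotes a row.

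Individual $i$ has a latent position $U_i\in\mathcal U\subset\mathbb R^r$. Given all triples $(U_i,X_i,E_i)$, links are independent with probabilities
$$P_{ij}=\rho\,\kappa_N(U_i,U_j),\qquad \rho=d/N\to0.$$
We consider two network models.

**(R) RDPG.** Here $\kappa_N(u,v)=\kappa(u,v)=u^\top\Lambda v\ge0$, the set $\mathcal U$ is bounded, and $r$ is known. The symmetric matrix $\Lambda$ and the second moment matrix of $U_1$ are nonsingular.

**(L) LSM.** Here $\kappa_N=\kappa/(1+\rho\kappa)$, so that $\operatorname{logit}P_{ij}=\log\rho+\log\kappa(U_i,U_j)$. The unknown symmetric function $\log\kappa$ is real analytic near $\mathcal U\times\mathcal U$, and $u\mapsto\kappa(u,\cdot)|_{\mathcal U}$ is one-to-one. The set $\mathcal U$ is a finite union of disjoint closed boxes, possibly of lower dimension. The law of $U_1$ dominates a positive multiple of the uniform law on each box.

Model (L) includes the additive and multiplicative effects kernel $q_i^\top q_j+v_i+v_j$. Observed linking covariates are treated as coordinates of $U_i$. They may enter analytically, or arbitrarily if they take finitely many values.

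### 2.2 The estimator

At the true parameter, the residuals carry no information about links beyond $U$. Their quadratic forms in $A-P$ are therefore essentially centered. At a false parameter, the residual of $i$ contains the outcomes or covariates of $i$'s peers, and the centering fails. We estimate $P$ and solve the resulting equations.

**Step 1: pilot.** Let $\mathcal L$ be the first $\ell=\lceil N/\sqrt d\rceil$ nodes and $\mathcal M$ the rest. In the bipartite graph of links between $\mathcal M$ and $\mathcal L$, delete the links at its $\lfloor N/d^2\rfloor$ nodes of highest degree. Call the resulting $\mathcal M\times\mathcal L$ matrix $H$.

Let $\hat H$ be the best rank-$K$ approximation of $H$, with $K=\lceil d^{1/4}\rceil$. Cluster its rows by $K$-means; any constant-factor approximation suffices. Let $Q$ be the orthogonal projection that sets the rows in $\mathcal L$ to zero and subtracts cluster means on $\mathcal M$. Put $W=\operatorname{diag}(w_i)$, where $w_i=0$ on $\mathcal L$ and
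$$w_i=1\Big/\max\Big\{1,\ (\rho\ell)^{-1}\sum_{l\in\mathcal L}A_{il}\Big\},\qquad i\in\mathcal M.$$

**Step 2: basis.** Let $L=\lceil d^\alpha\rceil$ for a small $\alpha>0$. We form a matrix $\Phi$ with orthonormal columns supported on $\mathcal M$.

- Under (L), the columns are the normalized indicators of an $L$-means clustering of the rows of $\hat H$.
- Under (R), take the $r$ leading left singular vectors of $H$, set rows longer than $\sqrt\rho$ to zero, and orthonormalize.

Put $\Xi=\Phi^\top A\Phi$. Let $\Xi_\tau^+$ invert the eigenvalues of $\Xi$ of modulus greater than $\tau$ and set the others to zero. Define
$$\hat P_\tau=A\Phi\,\Xi_\tau^+\Phi^\top A.$$

**Step 3: moments.** Let $\hat B_1=(X^\top QX)^{-1}X^\top QY$ and $R(\vartheta)=Y-GS\vartheta-X\hat B_1$. Define
$$\Psi_\tau(\vartheta)=N^{-1}[R(\vartheta),X]^\top Q(A-\hat P_\tau)QW R(\vartheta).\tag{2}$$

Write $g(u)=\mathbb E\kappa(u,U_1)$ and $\kappa_{ij}=\kappa(U_i,U_j)$, and let $V$ be the error covariance of Assumption 1 below. Set
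$$a=\mathbb E\frac1{g(U_1)},\qquad b=\mathbb E\frac{\kappa_{12}}{g(U_1)g(U_2)},\qquad \Sigma_X=\mathbb E\frac{\kappa_{12}\operatorname{Var}(X_2\mid U_2)}{g(U_1)^2}.$$
For $t=(t_1^\top,t_2^\top)^\top$ partitioned like $\theta$, define
$$\mathcal Jt=\begin{pmatrix}aVt_1+b\,t_1^\top V\\ \Sigma_X(B_1t_1+t_2)\end{pmatrix}.$$
Let $\hat{\mathcal J}$ be the plug-in version based on $\hat B_1$ and
$$\hat a=\frac1N\sum_iw_i,\qquad \hat b=\frac1{Nd}\sum_{i,j}A_{ij}w_iw_j,$$
$$\hat V=\frac1N(Y-X\hat B_1)^\top Q(Y-X\hat B_1),\qquad \hat\Sigma_X=\frac1{Nd}\sum_{i,j}A_{ij}w_i^2(QX)_j^\top(QX)_j.$$

**Step 4: iteration.** Start at $\vartheta_0=0$. For $k=0,\dots,\lceil\log_2N\rceil$, set
$$s_k=\max(2^{-k},\sqrt\rho),\qquad \tau_k=L^2s_k,\qquad \vartheta_{k+1}=\vartheta_k+\hat{\mathcal J}^{-1}\Psi_{\tau_k}(\vartheta_k).$$
The last iterate is $\hat\theta$. If a required inverse does not exist, set $\hat\theta=0$.

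The threshold is lowered gradually because small eigenvalues of $\Xi$ amplify the error in $\vartheta_k$. Under (R) the thresholds are inactive with probability tending to one, and we write $\hat P$ and $\Psi$ without the subscript.

**Standard errors at bounded degree.** Under (R), put $M=(I-\Phi\Xi^{-1}\Phi^\top A)Q$, $\hat x=M[R(\hat\theta),X]$ and $\hat y=MWR(\hat\theta)$. Let $\hat\psi_{ij}=\operatorname{vec}(\hat x_i^\top\hat y_j+\hat x_j^\top\hat y_i)$, and let $\dot\Psi$ be the Jacobian of $\operatorname{vec}\Psi$. Define
$$\hat\Sigma=\dot\Psi(\hat\theta)^{-1}\Big(N^{-2}\sum_{i<j}A_{ij}\hat\psi_{ij}\hat\psi_{ij}^\top\Big)\dot\Psi(\hat\theta)^{-\top}.$$

## 3 Theoretical results

**Assumption 1.** The triples $(U_i,X_i,E_i)$ are i.i.d. from a fixed law, with
$$\mathbb E[E_i\mid X_i,U_i]=h(U_i),\qquad \operatorname{Var}(E_i\mid X_i,U_i)=V\succ0,\qquad \mathbb E\operatorname{Var}(X_i\mid U_i)\succ0.$$
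For some $c>0$, $\mathbb E[\exp\{c(|X_i|^2+|E_i|^2)\}\mid U_i]\le2$ almost surely. The matrix $B_1$ is fixed. The parameter $\theta$ may vary with $N$, and converges to a limit whose block $D$ has spectral radius below one.

Thus $h$ and $\mathbb E[X_i\mid U_i]$ can be any bounded measurable functions.

**Assumption 2.** The network follows (R) or (L), and $g\ge1$ on $\mathcal U$.

This normalization makes $d$, which we take as known, an asymptotic lower bound of the correct order for the expected degrees.

**Assumption 3.** Either $m=1$ or $a>b$.

Since $a-b=\frac12\mathbb E[\kappa_{12}\{1/g(U_1)-1/g(U_2)\}^2]$, we have $a>b$ exactly when linked individuals have different expected degrees with positive probability. The map $T\mapsto aT+bT^\top$ multiplies symmetric matrices by $a+b$ and skew matrices by $a-b$. Hence Assumption 3 is equivalent to invertibility of $\mathcal J$.

**Proposition 1.** *Under Assumptions 1 and 2, $\mathbb E|(GX)_i-\mathbb E[(GX)_i\mid U_i]|^2=O(1/d)$.*

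Assumption 1 of NHCWP requires the residualized instruments, which include $GX$, to have a positive definite limiting covariance. It therefore fails whenever $d\to\infty$ and links depend on the latent positions alone. NHCWP discuss this kind of collinearity and point to observed linking covariates as a way around it.

To state the main result, put
$$t^\sharp=\begin{pmatrix}t_1\\ B_1t_1+t_2\end{pmatrix}V^{-1},\qquad \mathcal I(t,t')=\langle t^\sharp,\mathcal Jt'\rangle,$$
with the trace inner product. This form is symmetric, and we identify it with its matrix on $\operatorname{vec}t$. Writing $\bar t=B_1t_1+t_2$,
$$\mathcal I(t,t)=a\operatorname{tr}(V^{-1}t_1^\top Vt_1)+b\operatorname{tr}(t_1^2)+\operatorname{tr}(V^{-1}\bar t^{\,\top}\Sigma_X\bar t).\tag{3}$$
Splitting $V^{1/2}t_1V^{-1/2}$ into symmetric and skew parts shows that $\mathcal I\succ0$ under Assumption 3.

**Theorem 1.** *Let Assumptions 1–3 hold. There is $\alpha_0>0$ such that, for each $\alpha\in(0,\alpha_0)$, the following holds with constants $d_0,C_0$ that depend on the model and on $\alpha$.*

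*(a) If $d\to\infty$ under (R), or $d\ge(\log N)^{C_0}$ under (L), then*
$$\sqrt{N/d}\;\operatorname{vec}(\hat\theta-\theta)\Rightarrow\mathcal N(0,\mathcal I^{-1}).$$
*The estimators $\hat a,\hat b,\hat B_1,\hat V,\hat\Sigma_X$ are consistent, and so is the plug-in estimator of $\mathcal I$.*

*(b) If $d_0\le d=O(1)$ under (R), then*
$$\hat\Sigma^{-1/2}\operatorname{vec}(\hat\theta-\theta)\Rightarrow\mathcal N(0,I).$$
*With probability tending to one, the eigenvalues of $N\hat\Sigma$ lie between two positive constants. In particular, $\hat\theta$ is $\sqrt N$-consistent.*

The variance in (a) does not involve $h$. For one outcome, the asymptotic variance of $\hat D$ is $d/\{N(a+b)\}$. The next theorem shows that knowing $h=0$ and observing $U$ would not improve it.

**Theorem 2.** *Let Assumptions 1 and 2 hold with $\mathbb E[X_i\mid U_i]=0$, and with $E_i\sim\mathcal N(0,V)$ independent of $(X_i,U_i)$. Suppose that $U$ is observed and only $\theta$ is unknown. If $d\to\infty$, the following hold at each fixed $\theta$.*

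*(a) Under Assumption 3, for every estimator $\tilde\theta$ and every bounded continuous symmetric bowl-shaped loss $\lambda$,*
$$\sup_{\mathcal T\text{ finite}}\liminf_N\max_{t\in\mathcal T}\ \mathbb E_{\theta+\sqrt\rho t}\,\lambda\big(\rho^{-1/2}\operatorname{vec}(\tilde\theta-\theta-\sqrt\rho\,t)\big)\ \ge\ \mathbb E\lambda\big(\mathcal N(0,\mathcal I^{-1})\big).$$
*The estimator of Theorem 1(a) attains equality.*

*(b) If Assumption 3 fails, there are parameters $\theta_N$ with $\sqrt{N/d}\,|\theta_N-\theta|\to\infty$ such that the total variation distance between the laws of the data at $\theta_N$ and $\theta$ tends to zero.*

*If $d$ is bounded, no estimator converges faster than $N^{-1/2}$ uniformly near $\theta=0$.*

**Remark 1.** When observed linking covariates are excluded from the outcome error, the instrument assumption of NHCWP can hold. Their $\sqrt N$ statement then uses that exclusion and smoothness. We impose neither, and our results neither imply nor contradict that case. For the own-covariate coefficient $B_1$, we prove only consistency when $d\to\infty$. Our limits hold for each fixed $h$, not uniformly over all bounded $h$.

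The following deterministic lemma explains why $h$ need not be smooth. The Nyström error is a product of two factors, and neither requires the test vectors to be well approximated.

**Lemma 1.** *Let $\Pi$ be an orthogonal projection, let $P'=\Pi P'\Pi$ be symmetric, and put $\Delta'=A-P'$. Suppose that $|\Phi^\top z|\ge|z|/2$ on the range of $\Pi$. For every $\tau>0$ with $\tau\ge\|\Phi^\top\Delta'\Phi\|$ and all vectors $x,y$,*
$$|x^\top(\hat P_\tau-P')y|\le C\nu_\tau(x)\nu_\tau(y),\qquad \nu_\tau(x)^2=\tau|\Pi x|^2+\tau^{-1}|\Phi^\top\Delta'x|^2,$$
*where $C$ is an absolute constant.*

All proofs are in the Appendix.

## 4 Conclusion

Chance variation in links suffices to estimate peer effects at the optimal rate under nonsmooth latent homophily. In the RDPG this remains true at bounded degree, where individual positions cannot be recovered consistently. We leave three questions open: whether $d_0$ can be removed, the smallest admissible degree in the LSM, and the exact rate when Assumption 3 fails.

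## A Mathematical Appendix

**Notations.** We use $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for the spectral norm, and $\|x\|_N=N^{-1/2}\|x\|_F$. "W.h.p." means with probability tending to one. Constants $c,C$ depend only on the model.

We call the triples $(U_i,X_i,E_i)$ the *marks*. Let $\mathcal F$ be generated by the marks, the links with an endpoint in $\mathcal L$, and any randomness used in clustering. Then $Q,W,\Phi$ are $\mathcal F$-measurable. Given $\mathcal F$, the links within $\mathcal M$ remain independent with probabilities $P_{ij}$.

Put $\Delta=A-P$, with diagonal $-P_{ii}$. Let $Z=[F,X]$ and $\Theta=[\theta,0]$, so that
$$S=GS\Theta+Z=\sum_{l\ge0}G^lZ\Theta^l,\qquad \|\Theta^l\|\le Ce^{-cl}.$$
A tilde denotes centering given $U$. Thus $\tilde Z=Z-\mu=[\tilde E+\tilde XB_1,\tilde X]$, where $\mu=\mathbb E[Z\mid U]$.

Let $g_i=d^{-1}\sum_jP_{ij}$, $\Gamma=\operatorname{diag}(g_i)$ and $\bar G=(d\Gamma)^{-1}P$. Hoeffding's inequality gives $\max_i|g_i-g(U_i)|=o_P(1)$. We work on the high-probability event that $1/2\le g_i\le C$, that $\max_i|Z_i|\le\log N$, and that the averages of $|Z_i|^4$ over all nodes and over $\mathcal L$ are at most $C$. Define
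$$\bar S=\sum_{l\ge0}\bar G^{l+1}\mu\Theta^l,\qquad S^0=Z+\bar S\Theta,\qquad \eta=GS-\bar S,\qquad \eta_i^0=\frac1{dg_i}\sum_j\Delta_{ij}(S^0_j-\bar S_i).$$
The rows of $\bar S$ are bounded, since $\bar G$ is stochastic.

We treat two regimes together.

- In the *growing regime* $d\to\infty$, the notation $\xi\lesssim r_N$ means $\xi=O_P(r_N)$, and *small* means $o_P(1)$.
- In the *bounded regime* $d_0\le d=O(1)$, it means $|\xi|\le Cr_N$ w.h.p. Here $\xi$ is *small* if, for each $\epsilon>0$, we have $|\xi|\le\epsilon$ w.h.p. once $d_0$ is large enough. The symbols $O_P,o_P$ may depend on $\sup d$, but $C$ does not.

In both regimes $\xi$ is small if $\xi=o_P(1)$ or $\xi\lesssim d^{-c}$. We use three elementary facts.

**(E1)** Let $T_i\ge0$ depend only on the marks and the links at $i$, and be bounded by a polynomial in $d_i$ and $\log N$. Put $T=N^{-1}\sum_iT_i$. If $\mathbb E[T\mid\text{marks}]\le Cd^{-s}$, then $T\lesssim d^{-s}$.

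In the growing regime this is Markov's inequality. In the bounded regime one link affects two summands, so the Efron–Stein inequality gives a conditional variance $O((\log N)^C/N)$.

**(E2)** For $\mathcal F$-measurable vectors supported on $\mathcal M$, independence of the links gives
$$\mathbb E[(x^\top\Delta y)^2\mid\mathcal F]\le C\rho|x|^2|y|^2.$$

**(E3)** If $c_{ijl}$ depends only on the marks and $|c_{ijl}|\le C(1+|Z_j|)(1+|Z_l|)$, then
$$\frac1{Nd}\sum_{i,j,l}\Delta_{ij}\Delta_{il}c_{ijl}=\frac1{N^2}\sum_{i,j}\kappa_{ij}c_{ijj}+o_P(1).$$
Indeed, distinct two-edge paths give centered uncorrelated terms, of total variance $O(\log^4N/N)$. The terms with $j=l\ne i$ are independent across edges and supply the mean. Those with $i\in\{j,l\}$ contribute $O_P(\rho)$.

### A.1 Proof of Proposition 1

Given $U_i$ and $d_i\ge1$, the row $(GX)_i$ averages $d_i$ i.i.d. vectors. Their law depends only on $U_i$ and has bounded second moment. The quantity in question is therefore at most $C\,\mathbb E[1/\max(d_i,1)]$. This is $O(1/d)$, because $d_i$ is conditionally binomial with mean at least $d/2$. ∎

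### A.2 Proof of Theorem 1

We need three further lemmas, proved in Section A.4. Call $\mathcal B=\{i:|d_i-dg_i|>d^{2/3}\}$ the *bad* nodes. Call a matrix $x$ *tame* if $\sum_i|x_i|^4\le CNd$. Multiplication by $Q$ or $W$ preserves tameness, up to the constant.

**Lemma 2.** *W.h.p., $\sum_{i\in\mathcal B}(1+d_i)^4\le Nd^{-50}$, the matrix $\eta$ is tame, and every tame $x$ satisfies*
$$\|\Delta x\|_N\le C\sqrt d\,\|x\|_N+Cd^{-10}.\tag{4}$$

**Lemma 3.** *There is $\alpha_0\in(0,1/4)$ such that, in the settings of Theorem 1 and with $\varepsilon=d^{-\alpha_0}$, the following hold w.h.p.*

*(i) For every $f$ that is Lipschitz on the sample, $\|Qf(U)\|_N\le\varepsilon\operatorname{Lip}(f)$.*

*(ii) Let $P_{\mathcal M}$ be $P$ with the rows and columns in $\mathcal L$ set to zero. There is an $\mathcal F$-measurable orthogonal projection $\Pi$ such that*
$$\|P_{\mathcal M}-\Pi P_{\mathcal M}\Pi\|\le N^{-2},\qquad \|\Pi Q\|\le\varepsilon,\qquad |\Phi^\top z|\ge|z|/2\ \text{ on the range of }\Pi.$$

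*(iii) Under (R), $P_{\mathcal M}=\Pi P_{\mathcal M}\Pi$, the rows of $\Phi$ have norm at most $2\sqrt\rho$, and $\|\Xi^{-1}\|\le C/d$.*

**Lemma 4.** *We have $\|\eta\|_N\lesssim d^{-1/2}$. The following quantities are small:*
$$N^{-1}\sum_i|w_i-g_i^{-1}|^4,\quad \|QZ-\tilde Z\|_N,\quad \|QWZ-\Gamma^{-1}\tilde Z\|_N,\quad \|Q\bar S\|_N,\quad \|QW\bar S\|_N,$$
$$\sqrt d\,\|Q\eta-\eta^0\|_N,\qquad \sqrt d\,\|QW\eta-\Gamma^{-1}\eta^0\|_N.$$

**Step 1: preliminary estimators.** Since $Y=F+\bar S\theta+\eta\theta$, Lemma 4 shows that $\|QY-\tilde E-\tilde XB_1\|_N$ and $\|QX-\tilde X\|_N$ are small. We have $\mathbb E[\tilde X_i^\top\tilde E_i\mid U_i]=0$, so $\hat B_1-B_1$ and $\hat V-V$ are small.

By Chebyshev's inequality, $\hat b$ and $\hat\Sigma_X$ are within $o_P(1)$ of their means given $\mathcal F$. Lemma 4, boundedness of $\kappa$, and the law of large numbers for U-statistics then show that $\hat a-a$, $\hat b-b$ and $\hat\Sigma_X-\Sigma_X$ are small. Hence so is $\hat{\mathcal J}^{-1}-\mathcal J^{-1}$.

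**Step 2: the moment with $P$ known.** Write $\delta=\theta-\vartheta$, so that
$$R(\vartheta)=F-X\hat B_1+\bar S\delta+\eta\delta.$$
The vectors on either side of $A-\hat P_\tau$ in (2) are linear combinations of two types of columns.

- *Type 1:* columns of $QZ$, $QWZ$, $Q\bar S$ and $QW\bar S$. They are $\mathcal F$-measurable, with $\|x\|_N\lesssim1$.
- *Type 2:* columns of $Q\eta$ and $QW\eta$. Their coefficients are entries of $\delta$. They satisfy $\|x\|_N\lesssim d^{-1/2}$ and, by (4), $\|\Delta x\|_N\lesssim1$.

Consider $N^{-1}x^\top\Delta y$. For two columns of type 1 it is $O_P(\sqrt\rho)$ by (E2). For two of type 2 it is $\lesssim d^{-1/2}$.

For $x$ of type 1 and $y$ of type 2, let $x',y'$ be their approximations in Lemma 4. Then
$$N^{-1}|x^\top\Delta y-x'^\top\Delta y'|\le\|x-x'\|_N\|\Delta y\|_N+\|\Delta x'\|_N\|y-y'\|_N,$$
which is small by (4). Moreover, (E3) gives the limits in probability
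$$\frac1N\tilde Z^\top\Delta\Gamma^{-1}\eta^0\to\mathbb E\frac{\kappa_{12}\tilde Z_2^\top\tilde Z_2}{g(U_1)^2},\qquad \frac1N\tilde Z^\top\Gamma^{-1}\Delta\eta^0\to\mathbb E\frac{\kappa_{12}\tilde Z_2^\top\tilde Z_2}{g(U_1)g(U_2)}.\tag{5}$$
Here $S_j^0-\bar S_i-\tilde Z_j$ is a bounded function of $U$, so its product with $\tilde Z_j$ averages to $o_P(1)$.

Let $\Psi^0$ be (2) with $P$ in place of $\hat P_\tau$. Up to small coefficients, its part linear in $\delta$ is
$$\frac1N[\tilde E,\tilde X]^\top\Delta\Gamma^{-1}\eta^0\delta+\frac1N[\eta^0\delta,0]^\top\Delta\Gamma^{-1}\tilde E.$$
Since $\tilde Z\delta=\tilde E\delta_1+\tilde X(B_1\delta_1+\delta_2)$, this converges to $\mathcal J\delta$ by (5). Therefore
$$\Psi^0(\theta-\delta)=\Psi^0(\theta)+\mathcal J\delta+q(\delta),\tag{6}$$
where $q$ is a quadratic polynomial with small coefficients and $q(0)=0$.

**Step 3: the Nyström error.** Apply Lemma 1 with $P'=\Pi P_{\mathcal M}\Pi$. All relevant vectors are supported on $\mathcal M$, where $P'$ and $P$ differ by at most $N^{-2}$ in norm. The matrix $\Phi$ has at most $\max(r,L)$ columns, so (E2) gives $\|\Phi^\top\Delta'\Phi\|=O_P(L\sqrt\rho)$.

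Columns of both types satisfy $|\Pi x|\le\varepsilon|x|$. By (E2) and (4), simultaneously for all $\tau>0$,
$$\frac{\nu_\tau(x)^2}N\lesssim\begin{cases}\tau\varepsilon^2+O_P(L\rho)/\tau&\text{for type 1},\\ \tau\varepsilon^2+1/\tau&\text{for type 2}.\end{cases}\tag{7}$$

**Step 4: proof of (a).** Put $\Psi^*=N^{-1}[\tilde E,\tilde X]^\top\Delta\Gamma^{-1}\tilde E$. By (E2), replacing $\hat B_1$ with $B_1$ in $\Psi^0(\theta)$ costs $o_P(\sqrt\rho)$. So does replacing $Q[E,X]$ and $QWE$ with the restrictions of $[\tilde E,\tilde X]$ and $\Gamma^{-1}\tilde E$ to $\mathcal M$. The part of $\Psi^*$ involving $\mathcal L$ has second moment $O(\rho\ell/N)$ given the marks. Thus $\Psi^0(\theta)=\Psi^*+o_P(\sqrt\rho)$.

Fix $t$ and let $c_{ij}=g_i^{-1}[\tilde E_j,\tilde X_j]\,t^\sharp\tilde E_i^\top$. Then
$$\rho^{-1/2}\langle t^\sharp,\Psi^*\rangle=(Nd)^{-1/2}\sum_{i<j}\Delta_{ij}(c_{ij}+c_{ji})+o_P(1).$$
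Given the marks, the normalized summands are independent, centered and uniformly $O(\log^2N/\sqrt{Nd})$. Their total variance is
$$N^{-2}\sum_{i\ne j}\kappa_{ij}(c_{ij}^2+c_{ij}c_{ji})+o_P(1).$$
The squares converge to the first and third terms of (3), and the cross products to the second. Lindeberg's theorem gives
$$\rho^{-1/2}\langle t^\sharp,\Psi^*\rangle\Rightarrow\mathcal N(0,\mathcal I(t,t)).\tag{8}$$
Because $\langle t^\sharp,\Psi^*\rangle=\mathcal I(t,\mathcal J^{-1}\Psi^*)$, we obtain $\rho^{-1/2}\operatorname{vec}(\mathcal J^{-1}\Psi^*)\Rightarrow\mathcal N(0,\mathcal I^{-1})$.

It remains to analyze the iteration. Fix $M_0>\sup_N|\theta|$. Since $L\to\infty$, all the $\tau_k$ satisfy the condition of Lemma 1 w.h.p. By (6) and (7), uniformly in $k$ and in $|\delta|\le M_0s_k$,
$$|\Psi_{\tau_k}(\theta-\delta)-\Psi^*-\mathcal J\delta|\le o_P(1)s_k+O_P(1)\Big(\tau_k\varepsilon^2+\frac{L\rho+|\delta|^2}{\tau_k}\Big).$$
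The last bracket is at most $s_k(L^2\varepsilon^2+L^{-1}+M_0^2L^{-2})$, which is $o(s_k)$ because $\alpha<\alpha_0$.

Put $\delta^{(k)}=\theta-\vartheta_k$. There is therefore one random variable $\zeta_N=o_P(1)$ such that, for all $k$,
$$|\delta^{(k)}|\le M_0s_k\quad\Longrightarrow\quad|\delta^{(k+1)}+\mathcal J^{-1}\Psi^*|\le\zeta_Ns_k.\tag{9}$$
On the event $\{|\mathcal J^{-1}\Psi^*|\le M_0\sqrt\rho/2,\ \zeta_N\le M_0/4\}$, induction gives $|\delta^{(k)}|\le M_0s_k$ for all $k$. The limiting probability of this event tends to one as $M_0\to\infty$. In the last step $s_k=\sqrt\rho$, so (9) yields
$$\hat\theta-\theta=\mathcal J^{-1}\Psi^*+o_P(\sqrt\rho).$$
Together with Step 1, this proves (a).

**Step 5: the rate in (b).** By Lemma 3(iii), $\hat P_\tau=\hat P$ for all $\tau\le cd$. For large $d_0$ this range contains every $\tau_k$, and also $\tau=1/\varepsilon$. With the latter value, both bounds in (7) are $\lesssim\varepsilon$. Hence (6) holds for $\Psi$ as well, with another polynomial $q$ having small coefficients.

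For a linear combination $x$ of type 1 columns, let $\gamma_x$ be the shortest solution of $\Pi\Phi\gamma_x=\Pi x$. Put $\check x=x-\Phi\gamma_x$ and $e_x=\Phi^\top\Delta\check x$. Since $(A-\hat P)\Phi=0$ and $P_{\mathcal M}\check x=0$,
$$x^\top(A-\hat P)y=\check x^\top\Delta\check y-e_x^\top\Xi^{-1}e_y,\qquad Mx=\check x-\Phi\Xi^{-1}e_x.\tag{10}$$
For a type 1 column, $|\gamma_x|\le2\varepsilon|x|$. Thus $\|\check x-x\|_N$ is small and $\check x$ has entries $O(\log N)$. Also $e_x=O_P(1)$ by (E2). It follows that $\Psi(\theta)=O_P(N^{-1/2})$.

For large $d_0$, the map $\delta\mapsto\delta-\hat{\mathcal J}^{-1}\Psi(\theta-\delta)$ is therefore w.h.p. a $1/2$-contraction of the ball $|\delta|\le|\theta|+1$ into itself. Its fixed point is $O_P(N^{-1/2})$, and the last iterate is within $O(1/N)$ of it. Since $\Psi$ is quadratic,
$$\operatorname{vec}(\hat\theta-\theta)=-\dot\Psi(\theta)^{-1}\operatorname{vec}\Psi(\theta)+O_P(1/N).\tag{11}$$

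**Step 6: normality in (b).** Let $\epsilon_N=N^{-1/3}$. We claim that $\hat B_1$ and $\dot\Psi(\theta)$ are within $O_P(\epsilon_N)$ of $\mathcal F$-measurable matrices $B^\circ$ and $\dot\Psi^\circ$.

Both are built, by products and by inverses that are bounded w.h.p., from statistics $N^{-1}x^\top Ty$ and $N^{-1}x^\top TGS$. Here $T$ is a product of boundedly many factors $A,Q,W$. The vectors $x,y$ are $\mathcal F$-measurable with entries $O(\log N)$; they include the columns of $\sqrt N\Phi$.

Changing one link turns $(G,S)$ into $(G',S')$, with
$$GS-G'S'=\sum_{l\ge0}G^l(G-G')S'\Theta^l.$$
The matrix $(G-G')S'$ has at most two nonzero rows, each $O(\log N)$. By reversibility, the column sums of $G^l$ are at most $1+d_{\max}$, where $d_{\max}=\max_id_i$. The absolute row and column sums of $Q$ and $W$ are at most 2. Each statistic therefore changes by at most $N^{-1}\{(2+d_{\max})\log N\}^C$.

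W.h.p. the moments of $d_{\max}$ given $\mathcal F$ are polylogarithmic. The Efron–Stein inequality gives conditional variances $O((\log N)^C/N)$, which proves the claim.

Now take $x=Q[F-XB^\circ,X]$ and $y=QW(F-XB^\circ)$, and set $\psi_{ij}=\operatorname{vec}(\check x_i^\top\check y_j+\check x_j^\top\check y_i)$. By (10),
$$\rho^{-1/2}\operatorname{vec}\Psi(\theta)=(Nd)^{-1/2}\sum_{i<j}\Delta_{ij}\psi_{ij}+o_P(1).$$
The norms $\|\check x-[\tilde E,\tilde X]\|_N$ and $\|\check y-\Gamma^{-1}\tilde E\|_N$ are small. So the covariance of this sum given $\mathcal F$ differs by a small amount from the nonsingular limit computed in Step 4. Likewise $\dot\Psi^\circ+\mathcal J$ is small.

The $\psi_{ij}$ are $\mathcal F$-measurable and $O(\log^2N)$. Lindeberg's theorem, conditionally on $\mathcal F$, shows that (11) is asymptotically standard normal after normalization by the covariance
$$(\dot\Psi^\circ)^{-1}\Big(N^{-2}\sum_{i<j}P_{ij}\psi_{ij}\psi_{ij}^\top\Big)(\dot\Psi^\circ)^{-\top}.$$

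Finally, the absolute row sums of $M$ are $O_P(1)$, by Lemma 3(iii) and $\sum_id_i=O_P(N)$. The entries of $R(\hat\theta)-F+XB^\circ$ are uniformly $O_P(\epsilon_N\log N)$. By (10), so are those of $\hat x-\check x$ and $\hat y-\check y$. Chebyshev's inequality then gives
$$N^{-1}\sum_{i<j}(A_{ij}\hat\psi_{ij}\hat\psi_{ij}^\top-P_{ij}\psi_{ij}\psi_{ij}^\top)=o_P(1).$$
Since $\dot\Psi(\hat\theta)=\dot\Psi^\circ+o_P(1)$, part (b) follows. ∎

### A.3 Proof of Theorem 2

Let $d\to\infty$. Lemma 2 and (8) require no further degree condition. We first show that
$$\rho\|G-(d\Gamma)^{-1}\Delta\|_F^2=o_P(1),\qquad \sup_{l\ge2}\rho\|G^l\|_F^2=o_P(1).\tag{12}$$
A good row of $G-(d\Gamma)^{-1}A$ has squared norm $O(d^{-5/3})$. Bad rows are negligible by Lemma 2, and $\|\bar G\|_F\le C$. This gives the first claim.

For the second, $G$ is a contraction in the degree-weighted $\ell^2$ norm, so
$$\|G^l\|_F^2\le|\mathcal B|+\frac Cd\sum_id_i|(G^2)_i|^2.$$
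Bad nodes and their neighbors contribute $O(Nd^{-50})$. For all other rows, $(G^2)_{ij}\le C(A^2)_{ij}/d^2$. Since $\mathbb E\|A^2\|_F^2\le C(Nd^2+d^4)$, we get $\sup_{l\ge2}\|G^l\|_F^2=O_P(N/d^2+1)$, proving (12).

Let $\chi_i\in[-1,1]$ be the eigenvalues of $G$. The log likelihood ratio of $\theta+\sqrt\rho\,t$ to $\theta$ is
$$\sqrt\rho\operatorname{tr}(V^{-1}E^\top GSt)-\frac\rho2\|GStV^{-1/2}\|_F^2+\sum_i\log\det\{I-\sqrt\rho\,\chi_i(I-\chi_iD)^{-1}t_1\}.\tag{13}$$
By (12) and the law of large numbers, $\rho\sum_i\chi_i^2=\rho\operatorname{tr}G^2\to b$, while $\rho\sum_i\chi_i^4\le\rho\|G^2\|_F^2\to0$. Hence $\rho\sum_i|\chi_i|^3\to0$, and the last term of (13) equals
$$-\sqrt\rho\sum_{l\ge0}\operatorname{tr}(G^{l+1})\operatorname{tr}(D^lt_1)-\frac b2\operatorname{tr}(t_1^2)+o_P(1).$$

Substitute $GS=\sum_lG^{l+1}Z\Theta^l$ into the first two terms. Given $(A,U)$, the rows of $[E,Z]$ are independent and centered, with bounded fourth moments. The $l$th part of the first term has conditional mean $\sqrt\rho\operatorname{tr}(G^{l+1})\operatorname{tr}(D^lt_1)$, which cancels against the determinant. Its conditional standard deviation is at most $C\sqrt\rho\|G^{l+1}\|_F\|\Theta^l\|$. The same bound holds for the root mean square of $\sqrt\rho\|G^{l+1}Z\Theta^lt\|_F$.

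By (12), only $l=0$ survives in either term, and $G$ may be replaced there by $(d\Gamma)^{-1}\Delta$. Applying (E3) to the second term, (13) becomes
$$\rho^{-1/2}\langle t^\sharp,\Psi^*\rangle-\tfrac12\mathcal I(t,t)+o_P(1).$$
By (8), the model is locally asymptotically normal with information $\mathcal I$. Part (a) is now the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). Equality holds for $\hat\theta$ because Theorem 1 allows $\theta$ to vary with $N$.

If Assumption 3 fails, choose $t\ne0$ with $Vt_1$ skew and $t_2=-B_1t_1$. Then $\mathcal I(t,t)=0$. For each fixed $s$, the likelihood ratio at $\theta+s\sqrt\rho\,t$ tends to one in probability, so the total variation distance tends to zero. Letting $s\to\infty$ slowly proves (b).

For bounded $d$, use (13) at $\theta=0$ with $N^{-1/2}$ in place of $\sqrt\rho$. Since $G$ has zero diagonal and $\|G\|_F^2\le N$, the Kullback–Leibler divergence is $O(|t|^2)$. Le Cam's two-point bound gives the last claim. ∎

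### A.4 Proofs of the additional lemmas

We use the following form of Theorem 1.1 of Le, Levina and Vershynin (2017). Let a graph have independent edges with probabilities at most $\bar d/N$. With probability at least $1-1/N$, whenever deleting the edges at at most $10N/\bar d$ vertices leaves a graph $A'$ of maximum degree $d'$,
$$\|A'-\mathbb EA\|\le C(\sqrt{\bar d}+\sqrt{d'}).\tag{14}$$

**Proof of Lemma 1.** By hypothesis there is $\gamma_x$ with $\Pi\Phi\gamma_x=\Pi x$ and $|\gamma_x|\le2|\Pi x|$. Put $e_x=\Phi^\top\Delta'(x-\Phi\gamma_x)$, so that $|e_x|\le|\Phi^\top\Delta'x|+\tau|\gamma_x|$. Since $P'x=P'\Phi\gamma_x$,
$$\Phi^\top Ax=\Xi\gamma_x+e_x,\qquad x^\top P'y=\gamma_x^\top(\Xi-\Phi^\top\Delta'\Phi)\gamma_y.$$
We have $\|\Xi\Xi_\tau^+\Xi-\Xi\|\le\tau$, $\|\Xi\Xi_\tau^+\|\le1$ and $\|\Xi_\tau^+\|\le1/\tau$. Therefore
$$|x^\top(\hat P_\tau-P')y|\le2\tau|\gamma_x||\gamma_y|+|\gamma_x||e_y|+|e_x||\gamma_y|+|e_x||e_y|/\tau.$$
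This is at most $C\nu_\tau(x)\nu_\tau(y)$. ∎

**Proof of Lemma 2.** Bernstein's inequality gives $\mathbb E[(1+d_i)^4\mathbf 1_{i\in\mathcal B}\mid\text{marks}]\le Ce^{-cd^{1/3}}$. The first claim follows from (E1).

The matrix $G$ is a contraction in the degree-weighted $\ell^4$ norm, and its rows at isolated nodes vanish. Hence $\sum_i|(G^lZ)_i|^4\le\sum_id_i|Z_i|^4$ for $l\ge1$. The right side is at most $CNd$ w.h.p. by Chebyshev's inequality. Summing over $l$ shows that $GS$, and hence $\eta$, is tame.

Write $A=A'+A''$, where $A''$ holds the links at bad nodes. By (14), $\|A'-P\|\le C\sqrt d$. By the Cauchy–Schwarz inequality,
$$\|A''x\|_F^2\le\sum_{i,j}A''_{ij}d_i|x_j|^2\le\Big(\sum_j|x_j|^4\Big)^{1/2}\Big(\sum_{i,j}A''_{ij}d_i^2d_j\Big)^{1/2}.$$
Charge each link in the last sum to its bad endpoint of largest degree. Good nodes have degree at most $Cd$, so this sum is at most $Cd^3\sum_{i\in\mathcal B}(1+d_i)^4\le CNd^{-47}$. This proves (4). ∎

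**Proof of Lemma 3.** *Accuracy of the clusters.* Let $P^0$ be the $\mathcal M\times\mathcal L$ block of $P$, and put $\sigma=\rho\sqrt{N\ell}\ge d^{3/4}$. By Lemma 2, the trimming leaves degrees at most $Cd$. So (14) gives $\|H-P^0\|\le C\sqrt d$.

Since $\kappa_N$ is uniformly Lipschitz, for each $j$ there is a matrix $P^{(j)}$ with at most $j$ distinct rows and $\|P^0-P^{(j)}\|_F\le C\sigma j^{-1/r}$. Optimality of $\hat H$ gives
$$\|\hat H-P^{(K)}\|_F^2\le2\langle H-P^{(K)},\hat H-P^{(K)}\rangle,$$
and $\hat H-P^{(K)}$ has rank at most $2K$. Thus
$$\|\hat H-P^0\|_F\le C(\sqrt{Kd}+\sigma K^{-1/r})\le C\sigma K^{-1/(2r)}.$$
For $j\le K$, comparison with $P^{(j)}$ shows that the matrix of fitted $j$-means centers is within $C\sigma j^{-1/(2r)}$ of $P^0$.

Let $i^*$ be the member of $i$'s cluster whose row of $P^0$ is nearest the center. Then
$$\frac1{N\ell}\sum_{i\in\mathcal M}\sum_{l\in\mathcal L}(\kappa_{il}-\kappa_{i^*l})^2\le Cj^{-1/r}.$$
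Put $\varphi(u,u')=\mathbb E\{\kappa(u,U_1)-\kappa(u',U_1)\}^2$. Since $\ell\ge\sqrt N$, Hoeffding's inequality on a grid shows that its empirical version over $\mathcal L$ has uniform error at most $N^{-1/5}\le Cj^{-4/5}$ w.h.p.

We also have $|u-u'|^2\le C\varphi(u,u')^\omega$ for some $\omega\in(0,1]$. Under (R) this holds with $\omega=1$. Under (L) it is the Łojasiewicz inequality (Bierstone and Milman, 1988, Theorem 6.4), because $\varphi$ is analytic and vanishes in $\mathcal U^2$ only on the diagonal. Jensen's inequality gives, for some $c_1\in(0,1)$ and $j\in\{K,L\}$,
$$\Big(N^{-1}\sum_{i\in\mathcal M}|U_i-U_{i^*}|^2\Big)^{1/2}\le Cj^{-c_1}.\tag{15}$$
Set $\alpha_0=c_1/8$. Part (i) follows from (15) with $j=K$.

*Model (R).* Let $\Pi$ project onto linear functions of $U_i$, $i\in\mathcal M$. These satisfy $\operatorname{Lip}(f)\le C\|f(U)\|_N$, so (15) gives $\|\Pi Q\|\le\varepsilon$.

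The $r$th singular value of $P^0$ is at least $c\sigma$. By Wedin's theorem, the leading left singular vectors of $H$ are within $Cd^{-1/4}$, in Frobenius norm, of an orthonormal basis of the range of $\Pi$. That basis has rows of norm at most $C/\sqrt N$. For large $d$, removing rows longer than $\sqrt\rho$ therefore does not increase the error.

This gives both claims about $\Phi$, and shows that the singular values of $\Phi^\top P\Phi$ are at least $cd$. Finally, $\Phi^\top\Delta\Phi=O_P(\sqrt\rho)$ by (E2).

*Model (L).* The functions $\kappa_N$ extend holomorphically, with a uniform bound, to a fixed complex neighborhood of each product of boxes. Truncating their Chebyshev series at coordinate degree $n=\lceil C\log N\rceil$ leaves an error below $N^{-4}$. Let $\Pi$ project onto the evaluations on $\mathcal M$ of functions that are polynomials of coordinate degree at most $n$ on each box. Then $\|P_{\mathcal M}-\Pi P_{\mathcal M}\Pi\|\le N^{-2}$.

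For such a function $f$, Markov's polynomial inequality gives $\operatorname{Lip}(f)\le Cn^2\|f\|_\infty$. Hence $|f|\ge\|f\|_\infty/2$ on some ball in $\mathcal U$ of radius $c/n^2$. By the density bound and Chernoff's inequality on a grid, every such ball contains at least $cNn^{-2r}$ positions from $\mathcal M$ w.h.p. Thus $\operatorname{Lip}(f)\le Cn^{r+2}\|f(U)\|_N$. By (15),
$$\|Q\Pi\|\le Cn^{r+2}K^{-c_1},\qquad \|(I-\Phi\Phi^\top)\Pi\|\le Cn^{r+2}L^{-c_1}.$$
For large $C_0$, these are at most $\varepsilon$ and $1/2$ respectively. ∎

**Proof of Lemma 4.** Given the marks, the normalized count defining $w_i$ has variance $O(d^{-1/2})$. Its mean is $g(U_i)+o_P(1)$ uniformly in $i$. The weights are bounded, $g\ge1$, and $\ell/N\le2d^{-1/2}$. So (E1) shows that $N^{-1}\sum_i|w_i-g_i^{-1}|^4$ is small.

Rosenthal's inequality and (E1) give $N^{-1}\sum_i|\sqrt d\,\eta_i^0|^4\lesssim1$. By Cauchy–Schwarz, replacing $W$ with $\Gamma^{-1}$ in $WZ$, $W\bar S$ or $\sqrt d\,W\eta^0$ therefore has a small cost in $\|\cdot\|_N$.

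Both $g_i$ and $\bar S_i=\{\bar G(\mu+\bar S\Theta)\}_i$ are Lipschitz functions of $U_i$, with bounded constants. The function defining $\mu$ is an $L^2$ limit of Lipschitz functions. By Lemma 3(i), the images under $Q$ of $\bar S$, $\Gamma^{-1}\bar S$, $\mu$ and $\Gamma^{-1}\mu$ are all small.

Given $(A,U)$, the rows of $\tilde Z$ are independent and centered. The projection of $\tilde Z$ onto the cluster indicators thus has $\|\cdot\|_N^2=O_P(K/N)$, and its rows in $\mathcal L$ contribute $\lesssim d^{-1/2}$. The same holds for $\Gamma^{-1}\tilde Z$. This proves the claims about $Z$ and $\bar S$.

For $\eta$, we use the identities
$$d_i\eta_i=\sum_jA_{ij}(S_j-\bar S_i),\qquad S=S^0+\eta\Theta,\qquad \bar GS^0=\bar S+\bar G\tilde Z.$$
Dividing the first by $dg_i$ gives $\eta-\bar G\eta\Theta=\eta^0+e$, where
$$e_i=(\bar G\tilde Z)_i+\frac{(\Delta\eta)_i\Theta}{dg_i}+\Big(1-\frac{d_i}{dg_i}\Big)\eta_i.$$
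By Lemma 2, with Cauchy–Schwarz on the bad rows,
$$\|e\|_N\le O_P(N^{-1/2})+Cd^{-1/3}\|\eta\|_N+Cd^{-10}.$$
For $l\ge1$ the entries of $\bar G^l$ are at most $C/N$, so $\|\bar G^l\|\le C$. A second moment calculation gives $\|\bar G\eta^0\|_N=O_P((Nd)^{-1/2})$. Since $\eta=\sum_l\bar G^l(\eta^0+e)\Theta^l$,
$$\sqrt d\,\|\eta-\eta^0\|_N\le Cd^{-1/3}\sqrt d\,\|\eta\|_N+Cd^{-9}+o_P(1).$$
Hence $\|\eta\|_N\lesssim d^{-1/2}$, and $\sqrt d\,\|\eta-\eta^0\|_N$ is small.

It remains to bound $(I-Q)\eta^0$. Write $\eta^0=\eta'+\eta''$, where $\eta'$ keeps the terms with distinct $i,j\in\mathcal M$. By (E1), $\|\eta''\|_N^2\lesssim d^{-3/2}$. For an $\mathcal F$-measurable unit vector $z$, independence of the links gives $\mathbb E[|z^\top\eta'|^2\mid\mathcal F]\le C/d$. Summing over the normalized cluster indicators,
$$d\,\|(I-Q)\eta'\|_N^2=O_P(K/N).$$
The same argument applies to $\Gamma^{-1}\eta^0$. ∎
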